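# Kolmogorov equations for stochastic Volterra equations: Hölder coefficients, every Hurst parameter, and sharp terminal regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence, uniqueness and Schauder-type estimates for the backward Kolmogorov equation of a stochastic Volterra equation with uniformly elliptic multiplicative noise. The Hurst parameter $H>0$ and the Hölder exponent of the coefficients are arbitrary. The terminal functional needs only Hölder regularity of order $\gamma>2/(2H+1)$ on $L^2$, and this threshold is sharp. Uniqueness in law follows for every positive Hölder exponent. For smooth coefficients we remove ellipticity, again for every $H>0$.

## 1. Introduction

Consider
$$X_s=\varphi(s)+\int_t^sK(s,r)\big(b(r,X_r)\,dr+\sigma(r,X_r)\,dW_r\big),\qquad t\le s\le T. \tag{1.1}$$
The model kernel is $K(s,r)=(s-r)^{\alpha-1}/\Gamma(\alpha)$, with $\alpha=H+\frac12$. The Kolmogorov equation of (1.1) is posed on a space of curves $\varphi$.

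### Previous results

Bondi and Flandoli [BF, Theorem 9] construct a solution on $L^2(0,T)$ for additive noise and terminal data of class $C_b^{2+\beta}$. They verify the equation at continuous curves and do not prove uniqueness. Their drift must be twice Fréchet differentiable in the $L^2$ norm, which for (1.1) with the model kernel forces $b$ to be affine. They leave open the treatment of irregular drifts through the Kolmogorov equation.

Viens and Zhang [VZ] introduced a functional Itô formula for Volterra processes. The resulting equation was solved for regular kernels in [WYZ] and for Gaussian Volterra processes in [BJP].

The strongest result I know for nonlinear equations with singular kernels is due to Gasteratos and Pannier [GP]. They prove well-posedness on a weighted Sobolev space, for smooth coefficients and $C_b^2$ terminal data, if the noise is additive or $H>1/4$. They list four open extensions: multiplicative noise with $H\le1/4$, non-smooth terminal data, path-dependent terminal data, and non-convolution kernels. Related integration by parts formulae are studied in [Pa].

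For elliptic, $\beta$-Hölder $\sigma$, Hamaguchi [Ha] proves uniqueness in law when $\alpha\beta>1/2$. This is also the pathwise uniqueness condition of Mytnik and Salisbury [MS], whose exponent is now known to be optimal [XZ, Hu]. For the scalar stochastic heat equation, Han [Han] recently proved uniqueness in law for all positive Hölder exponents by a coupling argument.

### What is new

- **Theorem 1** gives classical well-posedness for elliptic Hölder coefficients, for all $H,\beta>0$. In the elliptic case it provides all four extensions listed in [GP]. It also removes the condition $\alpha\beta>1/2$ from the fractional-kernel result of [Ha].
- **Theorem 2** passes the threshold $H=1/4$ without ellipticity. It assumes bounded $\sigma$ and Hölder second derivatives, so it does not contain every case of [GP].
- **Theorem 3** treats the abstract equation of [BF]. It lowers the regularity of both drift and terminal datum from $2+\beta$ to any $\gamma>\max(1,1/\alpha)$, admits nonlinear $b$, and adds uniqueness.
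- **Theorem 4** shows that the exponent $1/\alpha$ is sharp, including at the endpoint.

The main obstacle is that $K(\cdot,t)$ is not a Cameron–Martin direction. We approximate it by such a direction, using a control with many vanishing moments. The remainder is then concentrated so close to time $t$ that any Hölder modulus suffices.

The Girsanov perturbation goes back to Bismut [Bi]. Splitting a perturbation into a control and a remainder is in the spirit of [HM, KS]. The discretisation in Lemma 2 follows Dupire and Cont–Fournié [Du, CF].

## 2. Setting and results

Fix $T,H>0$, $\alpha=H+\frac12$ and $\mathcal H=L^2(0,T;\mathbb R^d)$. Let $b(t,x)\in\mathbb R^{d'}$ and $\sigma(t,x)\in\mathbb R^{d'\times d'}$ be Borel on $[0,T]\times\mathbb R^d$, with $b(\cdot,0)$ bounded. Put $a=\sigma\sigma^\top$. The kernel $K(s,r)\in\mathbb R^{d\times d'}$ is Borel and vanishes for $s\le r$.

To allow payoffs such as $f(X_T)$, we carry a second variable in a separable Hilbert space $V$, with kernel $J_r\in\mathcal L(\mathbb R^{d'},V)$. We assume throughout that, for some $\kappa\in(0,\frac12]$, all $m\ge0$ and $0\le r<s\le T$,
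$$|\partial_r^mK(s,r)|\le C_m(s-r)^{\alpha-1-m},\qquad \|\partial_r^mJ_r\|\le C_m(T-r)^{\kappa-\frac12-m}. \tag{2.1}$$
Put $\mathcal E=\mathcal H\times V$, $K_t=K(\cdot,t)$ and $\Lambda_t=(K_t,J_t):\mathbb R^{d'}\to\mathcal E$. By (2.1), $t\mapsto K_t$ is continuous on $[0,T]$, $\|K_t\|\le C(T-t)^H$, and $\|\Lambda_t\|\le C(T-t)^{\kappa-1/2}$.

A *weak solution* from $(t,\chi)$, where $\chi=(\varphi,z)\in\mathcal E$, consists of a Brownian motion $W$ and a progressive process $X$ with paths in $\mathcal H$ such that
$$dY_r=b(r,X_r)\,dr+\sigma(r,X_r)\,dW_r,\qquad w_s=\chi+\int_t^s\Lambda_r\,dY_r,\qquad w_T=(X,Z). \tag{2.2}$$
The last identity defines $Z$. By stochastic Fubini, it also says that $X=\varphi$ on $(0,t)$ and that (1.1) holds for a.e. $s>t$. The first component $X^s$ of $w_s$ agrees with $X$ on $(0,s)$.

The case $V=\{0\}$ is the lift of [BF]. For continuous $\varphi$, the choice $V=\mathbb R^d$, $J_r=K(T,r)$, $\kappa=H\wedge\frac12$, $z=\varphi(T)$ gives $Z=X_T$.

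Write $\nabla u(t,\chi)$ and $\nabla^2u(t,\chi)$ for the gradient and Hessian at $0$ of
$$\mathbb R^{d'}\ni x\mapsto u(t,\chi+\Lambda_tx). \tag{2.3}$$
Fréchet derivatives are denoted by $D$. If $u(t,\cdot)$ is twice Fréchet differentiable, then $\operatorname{tr}\nabla^2u=\operatorname{Tr}(D^2u\,\Lambda_t\Lambda_t^*)$, which is the trace term of [BF].

**Definition.** A *classical solution* with terminal value $\Phi$ is a bounded continuous function $u$ on $[0,T]\times\mathcal E$ such that:

- $u(T,\cdot)=\Phi$, and (2.3) is $C^2$ for $t<T$;
- $\nabla u$ and $\nabla^2u$ are bounded and continuous on $[0,S]\times\mathcal E$ for every $S<T$;
- for all $t\le S<T$ and all $\chi=(\varphi,z)\in\mathcal E$,
$$u(t,\chi)-u(S,\chi)=\int_t^S\Big[b(r,\varphi(r))\cdot\nabla u+\tfrac12a(r,\varphi(r)):\nabla^2u\Big](r,\chi)\,dr. \tag{2.4}$$

When $b$, $a$ and $\varphi$ are continuous, (2.4) can be differentiated at every $t<T$.

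For an integer $j\ge0$ and $\beta\in(0,1]$, let $\mathcal C^{j+\beta}$ be the space of bounded functions with $j$ bounded Fréchet derivatives, the $j$-th being $\beta$-Hölder. Thus $\mathcal C^1$ means bounded and Lipschitz.

**Theorem 1.** *Let $\beta,\delta\in(0,1]$, $\gamma\in(1/\alpha,2]$ and $\omega(r)=r^\beta+r$. Assume*
$$L^{-1}I\le a\le LI,\qquad |b(t,x)-b(t,y)|+|a(t,x)-a(t,y)|\le L\,\omega(|x-y|), \tag{2.5}$$
$$\|\Phi\|:=\sup_z\|\Phi(\cdot,z)\|_{\mathcal C^\gamma(\mathcal H)}+\sup_\varphi\|\Phi(\varphi,\cdot)\|_{\mathcal C^\delta(V)}<\infty. \tag{2.6}$$

*(i) From every $(t,\chi)$, equation (2.2) has a weak solution, and the law of $(X,Z)$ is unique.*

*(ii) The function $u(t,\chi)=\mathbb E\Phi(X,Z)$ is the unique classical solution.*

*(iii) Let $0<\theta<\min(1,2\beta H,2\alpha\gamma-2)$, $\eta=\kappa\delta$ and $\tau=T-t$. Then, for all $t<T$ and all $\chi$,*
$$\tau^{1/2}|\nabla u(t,\chi)|+\tau|\nabla^2u(t,\chi)|+\tau^{1+\theta/2}\big[\nabla^2u(t,\chi+\Lambda_t\,\cdot)\big]_{\theta}\le C\tau^\eta\|\Phi\|. \tag{2.7}$$
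*Here $[\cdot]_\theta$ is the Hölder seminorm on $\mathbb R^{d'}$. If $V=\{0\}$, then (2.7) also holds with $\tau=T+1-t$, so the derivatives are bounded up to time $T$.*

By Girsanov's theorem, (i) persists when a bounded Borel function is added to $b$. Note that $\Phi=f(X_T)$ is allowed for any bounded Hölder $f$.

**Theorem 2.** *Let $\beta\in(0,1]$. Assume that $\sigma(t,\cdot)\in\mathcal C^{2+\beta}$ and $D_xb(t,\cdot)\in\mathcal C^{1+\beta}$ uniformly in $t$, and that $\Phi\in\mathcal C^{2+\beta}(\mathcal E)$. No ellipticity is assumed. Then (i) and (ii) hold for every $H>0$. Moreover, (2.7) holds with $\tau=T-t$, $\eta=\kappa$, $\theta=\beta(H\wedge\kappa)$ and the $\mathcal C^{2+\beta}$ norm of $\Phi$.*

For the next theorem let $V=\{0\}$. Let $B:\mathcal H\to L^2(0,T;\mathcal H)$ be Lipschitz, and write $B(r,\varphi)=B(\varphi)(r)$. Suppose that $B(r,\varphi)$ vanishes on $(0,r)$, and that $B(\cdot,\varphi)|_{(0,t)}$ depends only on $\varphi|_{(0,t)}$ for every $t$. This is Assumption 1 of [BF], after their extension of $B$ to $\mathcal H$.

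**Theorem 3.** *Let $\max(1,1/\alpha)<\gamma\le2$ and $\Phi\in\mathcal C^\gamma(\mathcal H)$. Assume that $B$, viewed as a map into $L^1(0,T;\mathcal H)$, has a $(\gamma-1)$-Hölder Fréchet derivative. Put $u(t,\varphi)=\mathbb E\Phi(X)$, where*
$$X=\varphi+\int_t^TB(r,X)\,dr+\int_t^TK_r\,dW_r .$$
*Then $u$ is continuous, $\sup_t\|u(t,\cdot)\|_{\mathcal C^\gamma}<\infty$, and $\nabla^2u$ exists and is bounded and continuous on $[0,T)\times\mathcal H$. For all $t$ and all $\varphi\in\mathcal H$,*
$$u(t,\varphi)=\Phi(\varphi)+\int_t^T\Big(\langle Du(r,\varphi),B(r,\varphi)\rangle+\tfrac12\operatorname{tr}\nabla^2u(r,\varphi)\Big)dr. \tag{2.8}$$
*No other function has these properties.*

The hypotheses of [BF, Theorem 9] imply these with $\gamma=2$. Their additional $L^p$ and time-continuity assumptions on $B$ are not needed.

Theorem 3 also covers $B(r,\varphi)=k_1(\cdot-r)1_{\{\cdot>r\}}b(r,\varphi(r))$ for any $k_1\in L^2(0,T)$ and any $\mathbb R^d$-valued $b$ with $D_xb(t,\cdot)$ uniformly in $\mathcal C^{\gamma-1}$. Indeed, the required bounds follow from $\int|g|^{\gamma-1}|h|\le C\|g\|_{\mathcal H}^{\gamma-1}\|h\|_{\mathcal H}$.

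**Theorem 4.** *Take the model kernel with $H\in(0,1)$, and $d=d'=1$, $V=\{0\}$, $b=0$, $\sigma=1$. For each $t<T$ there is $\Phi\in\mathcal C^{1/\alpha}(\mathcal H)$ such that, with $u=\mathbb E\Phi(X)$, the map $x\mapsto u(t,K_tx)$ is not twice differentiable at $0$. For this $\Phi$ there is no classical solution.*

## 3. Preliminaries

In this section $b$ has linear growth, $a$ is bounded, and both are continuous in $x$.

Divide $[0,T]$ into $n$ equal cells. Let $A_n\varphi(s)$ be the average of $\varphi$ over the cell preceding the one that contains $s$, and let it be $0$ on the first cell. The operators $A_n$ are causal contractions of $\mathcal H$ and converge strongly to $I$.

For $A\in\{I,A_1,A_2,\dots\}$, the *$A$-problem* is (2.2) and (2.4) with $AX(r)$ and $A\varphi(r)$ inside the coefficients. Constants written $C$ do not depend on $A$.

**Lemma 1.** *Every $A$-problem has a weak solution from every $(t,\chi)$. Every weak solution satisfies, for $p\ge2$,*
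$$\mathbb E\|X\|^p\le C_p(1+\|\varphi\|)^p,\qquad \mathbb E\|w_T-\chi\|^2\le C(1+\|\varphi\|)^2(T-t)^{2\kappa}.$$

*Proof.* Let $M$ be the martingale part of $Y$. For $s'<s$, causality gives
$$\|X^s\|\le\|X^{s'}\|+C\sqrt{s-s'}\,(1+\|X^s\|)+2\sup_v\Big\|\int_t^vK_r\,dM_r\Big\|.$$
Iterating over short intervals and applying the Burkholder–Davis–Gundy (BDG) inequality gives the first bound. The second follows from $\int_t^T\|\Lambda_r\|^2dr\le C(T-t)^{2\kappa}$.

The $A_n$-problem is solved explicitly, cell by cell. Let $X^n$ be its solution and $M^n$ its martingale part. If $P_j\uparrow I$ are finite-rank orthogonal projections on $\mathcal H$, then
$$\sup_n\mathbb E\|(I-P_j)(X^n-\varphi)\|^2\le C_\varphi\int_t^T\|(I-P_j)K_r\|^2dr\longrightarrow0 .$$
Since $a$ is bounded, it follows that $(X^n,M^n)$ is tight in $\mathcal H\times C([t,T];\mathbb R^{d'})$. By Skorokhod's theorem we may assume that a subsequence converges almost surely to some $(X,M)$. Then $A_nX^n\to X$, so the coefficients converge in $L^2(t,T)$.

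By uniform integrability, $M$ and $MM^\top-\int_t^\cdot a(r,X_r)dr$ are martingales for the filtration generated by $(X1_{(0,s)},M_s)$. Limits of backward averages give a progressive version of $X$. Approximating $r\mapsto K_r$ uniformly by step functions gives
$$X=\varphi+\int_t^TK_r\big(b(r,X_r)dr+dM_r\big).$$
Finally, the martingale representation theorem gives $dM=\sigma(r,X_r)dW$ on an extension of the probability space. ∎

The next lemma evaluates a classical solution along a process with other characteristics.

**Lemma 2.** *Let $u$ be a classical solution of an $A$-problem. Let $\tilde Y$ be a continuous semimartingale with drift $\tilde b_r\,dr$ and bracket $\tilde a_r\,dr$, where*
$$\mathbb E\int_t^T\big(|\tilde b_r|^2+(1+\|\Lambda_r\|^2)|\tilde a_r|\big)dr<\infty.$$
*Put $\tilde w_s=\chi+\int_t^s\Lambda_r\,d\tilde Y_r$, and let $\tilde X$ be the first component of $\tilde w_T$. Then, for $t\le S<T$,*
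$$u(t,\chi)-\mathbb Eu(S,\tilde w_S)=\mathbb E\int_t^S\Big[\big(b(r,A\tilde X(r))-\tilde b_r\big)\cdot\nabla u+\tfrac12\big(a(r,A\tilde X(r))-\tilde a_r\big):\nabla^2u\Big](r,\tilde w_r)\,dr. \tag{3.1}$$

*Proof.* Take a partition $(t_i)$ of $[t,S]$. For $r\in(t_{i-1},t_i]$ put $r^-=t_{i-1}$ and $r^+=t_i$. Define $v_s=\chi+\int_t^s\Lambda_{r^+}d\tilde Y_r$.

Apply the finite-dimensional Itô formula to the $\mathcal F_{t_{i-1}}$-measurable $C^2$ function $x\mapsto u(t_i,v_{t_{i-1}}+\Lambda_{t_i}x)$ and the process $\tilde Y-\tilde Y_{t_{i-1}}$. This gives
$$\mathbb E\big[u(t_i,v_{t_i})-u(t_i,v_{t_{i-1}})\big]=\mathbb E\int_{t_{i-1}}^{t_i}\big[\tilde b_r\cdot\nabla u+\tfrac12\tilde a_r:\nabla^2u\big](r^+,v_r)\,dr .$$

Let $\hat X$ be the first component of $v_S$. The first component of $v_{t_{i-1}}$ equals $\hat X$ on $(0,t_i)$, because $K_{t_j}$ vanishes there for $j\ge i$. Hence (2.4) gives
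$$u(t_i,v_{t_{i-1}})-u(t_{i-1},v_{t_{i-1}})=-\int_{t_{i-1}}^{t_i}\big[b(r,A\hat X(r))\cdot\nabla u+\tfrac12a(r,A\hat X(r)):\nabla^2u\big](r,v_{r^-})\,dr .$$

Take expectations, add the two identities, sum over $i$, and let the mesh tend to $0$. Since $\Lambda$ is uniformly continuous on $[t,S]$, Doob's inequality gives $\mathbb E\sup_{s\le S}\|v_s-\tilde w_s\|^2\to0$. So the coefficients evaluated at $A\hat X$ converge in $L^2(\Omega\times(t,S))$, and the derivatives of $u$ converge boundedly in probability. This proves (3.1). ∎

Taking $\tilde Y=Y$ and letting $S\uparrow T$, we obtain
$$u(t,\chi)=\mathbb E\Phi(w_T) \tag{3.2}$$
for every classical solution and every weak solution. In particular, classical solutions are unique. If they exist for all $\Phi=\cos\langle\cdot,\chi'\rangle$ and $\Phi=\sin\langle\cdot,\chi'\rangle$, then the law of $w_T$ is unique.

Thus, for Theorems 1 and 2, it remains only to construct a classical solution satisfying (2.7).

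Call the data *smooth* if both of the following hold:

- $b$ and $\sigma$ are continuous, with bounded continuous $x$-derivatives of every positive order;
- $\Phi$ is a $C_b^\infty$ function of finitely many bounded linear functionals.

**Lemma 3.** *For smooth data, the $A_n$-problem has a classical solution $u(t,\chi)=U(t,\Pi\chi)$. Here $\Pi$ is a bounded linear map into a Euclidean space, and $U$ has bounded continuous spatial derivatives of all orders. In particular, $\|\nabla^ju(t,\cdot)\|_{\mathcal C^1(\mathcal E)}\le c\,\|\Lambda_t\|^j$ for $j=1,2$, with $c$ depending on $n$ and the data.*

*Proof.* We use the classical theorem on the backward equation [Fr, Chapter 5; Ku]. It concerns a finite-dimensional SDE whose coefficients are continuous, with bounded continuous spatial derivatives of every positive order. The expectation of a $C_b^\infty$ terminal function then has bounded continuous spatial derivatives of all orders and solves the backward equation.

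Let $\Pi\chi$ list the cell averages of $\varphi$ and the functionals that occur in $\Phi$. Since $A_nX(s)=A_nX^s(s)$, the process $\Pi w_s$ solves a closed SDE. Its coefficients are $\Pi\Lambda_sb(s,\cdot)$ and $\Pi\Lambda_s\sigma(s,\cdot)$, evaluated at the average over the preceding cell.

The classical theorem applies on each cell. On the last cell one first changes time by $T-s=v^{1/\kappa}$. This makes the coefficients continuous up to $v=0$, since their time-dependent factors become $O(v^{1/2})$. Proceeding backwards through the cells gives $U$, and its backward equation is (2.4). ∎

**Lemma 4.** *Let $u_n$ be classical solutions for data $(b_n,a_n,\Phi_n)$ and operators $A^n\in\{I,A_1,A_2,\dots\}$. Assume:*

- *the growth bounds on $b_n,a_n$ and the right side of (2.7) are uniform in $n$;*
- *the $\Phi_n$ are uniformly bounded, uniformly equicontinuous, and converge pointwise to $\Phi$;*
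- *whenever $\varphi_n\to\varphi$ in $\mathcal H$, we have $b_n(\cdot,A^n\varphi_n)\to b(\cdot,\varphi)$ and $a_n(\cdot,A^n\varphi_n)\to a(\cdot,\varphi)$ in $L^1(0,T)$.*

*Then the $I$-problem with data $(b,a,\Phi)$ has a classical solution satisfying (2.7) with the same right side.*

*Proof.* By (3.2) and Lemma 1,
$$\sup_n|u_n(S,\chi)-\Phi_n(\chi)|\to0\quad\text{as }S\uparrow T,\text{ uniformly on bounded sets}. \tag{3.3}$$

Let $t<T$ and $\chi_n\to\chi$, and let $w$ be a weak solution of the limit equation from $(t,\chi)$. Apply Lemma 2 to $u_n$ and $w+\chi_n-\chi$. By dominated convergence, for fixed $S\in[t,T)$,
$$u_n(t,\chi_n)-\mathbb Eu_n(S,w_S+\chi_n-\chi)\to0 .$$
Let $n\to\infty$ and then $S\uparrow T$. By (3.3), $u_n(t,\chi_n)\to\mathbb E\Phi(w_T)=:u(t,\chi)$. Set $u(T,\cdot)=\Phi$.

Now let $(t_n,\chi_n)\to(t,\chi)$. Using (2.4) if $t<T$, and (3.3) if $t=T$, we get $u_n(t_n,\chi_n)\to u(t,\chi)$.

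For $t<T$, the functions $x\mapsto u_n(t_n,\chi_n+\Lambda_{t_n}x)$ therefore converge pointwise. They are bounded in $\mathcal C^{2+\theta}$, so they converge in $C^2_{\rm loc}$. Hence $\nabla^ju_n(t_n,\chi_n)\to\nabla^ju(t,\chi)$ for $j=1,2$.

Convergence along all convergent sequences implies that the limits are continuous. Both (2.4) and (2.7) now pass to the limit. ∎

**Regularisation.** We approximate $\Phi$ by composing it with finite-rank orthogonal projections on $\mathcal H$ and $V$ that increase to the identity, and then mollifying on their ranges.

We extend the coefficients constantly in time outside $[0,T]$ and mollify in $(t,x)$. For Theorem 1 we mollify $b$ and $a$, and take $\sigma_n=a_n^{1/2}$. For Theorem 2 we mollify $b$ and $\sigma$.

The resulting data are smooth and obey the assumed bounds uniformly. They also converge as Lemma 4 requires. Indeed, the uniform spatial modulus reduces the $L^1$ convergence to the case of a fixed simple function $\varphi$, where it is the usual convergence of mollifiers.

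## 4. Proof of Theorem 1

We begin with a lemma of Campanato type. Its essential feature is the sublinear power of $\Xi$.

**Lemma 5.** *Let $0<\theta<\nu\le1$, $\Xi\ge1$ and $f:\mathbb R^{d'}\to\mathbb R$. Suppose that on every closed ball of radius $r\le1$ there is a smooth function $G$ with*
$$|f-G|\le\Xi r^{2+\nu},\qquad |D^iG|\le c_ir^{-i}\quad(i\ge1).$$
*Choose an integer $m$ with $(2+\nu)(1-3/m)\ge2+\theta$. Then $f\in C^2$ and*
$$\|Df\|_\infty+\|D^2f\|_\infty\le C\,\Xi^{1-3/m},\qquad [D^2f]_\theta\le C\,\Xi,$$
*where $C$ depends only on $d',\theta,m,c_1,\dots,c_m$.*

*Proof.* Fix a centre $y$. Let $G_j$ correspond to the radius $r_j=2^{-j}$, and put $\Xi'=\Xi^{1-3/m}$.

Let $F$ be the function $G_{j+1}-G_j$ on the ball of radius $r_{j+1}$, rescaled to the unit ball. Then $\|F\|_\infty\le e:=2\Xi r_j^{2+\nu}$, and the derivatives of $F$ of orders $1,\dots,m$ are bounded by $C$.

We claim that $\|D^iF\|_\infty\le Ce^{1-3/m}$ for $i=1,2,3$. This is clear if $e>1$. If $e\le1$, it follows from the interpolation inequality
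$$\|D^iF\|_\infty\le C\big(\|F\|_\infty+\|F\|_\infty^{1-i/m}\|D^mF\|_\infty^{i/m}\big).$$
Scaling back gives $|D^i(G_{j+1}-G_j)|\le C\Xi'r_j^{2+\theta-i}$.

Summing geometric series, we find that $p_i(y)=\lim_jD^iG_j(y)$ exists for $i=1,2$, and that
$$|p_i(y)|\le C\Xi',\qquad |p_i(y)-D^iG_j(y)|\le C\Xi'r_j^{2+\theta-i},\qquad |D^3G_j|\le C\Xi'r_j^{\theta-1}.$$
For $0<|h|\le1$, choose $j$ with $r_{j+1}<|h|\le r_j$. Taylor's formula for $G_j$ gives
$$\big|f(y+h)-f(y)-p_1(y)h-\tfrac12p_2(y)[h,h]\big|\le C\Xi|h|^{2+\theta}.$$

Compare these expansions at $y$ and $y'$ on the ball about $y$ of radius $|y-y'|\le\frac12$. Equivalence of norms on quadratic polynomials yields
$$|p_2(y')-p_2(y)|\le C\Xi|y'-y|^\theta,\qquad |p_1(y')-p_1(y)-p_2(y)(y'-y)|\le C\Xi|y'-y|^{1+\theta}.$$
Thus $p_1=Df$ and $p_2=D^2f$, and the bounds follow. ∎

For the rest of this section put $\tau(s)=T-s$. If $V=\{0\}$ we also allow $\tau(s)=T+1-s$; the argument covers both choices. Recall that $\eta=\kappa\delta\le\frac12$.

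**Proposition 6.** *Assume (2.5) and (2.6). Let $u$ be a classical solution of an $A$-problem with*
$$\Theta:=\sup_{s<T,\ \chi}\tau(s)^{1-\eta}\big(|\nabla u|+|\nabla^2u|\big)(s,\chi)<\infty .$$
*Suppose that, for $c\in\{a,b\}$ and all $\varphi,h\in\mathcal H$,*
$$\int_0^T\tau(s)^{\eta-1}\big|c(s,A(\varphi+h)(s))-c(s,A\varphi(s))\big|ds\le L'\int_0^T\tau(s)^{\eta-1}\omega(|h(s)|)\,ds. \tag{4.1}$$
*Then (2.7) holds, with a constant depending only on $L'$ and the parameters and bounds in Theorem 1.*

*Proof.* Normalise $\|\Phi\|=1$. Fix $(t,\chi)$ with $t<T$, and write $\tau=\tau(t)$. Let $0<\varepsilon\le\tau/2$ and $q=\varepsilon/\tau$. Throughout, $x\in\mathbb R^{d'}$ satisfies $|x|\le\sqrt\varepsilon$.

**Step 1: a control with vanishing moments.** Choose an integer $\ell$ with $\beta(\ell+1-\alpha)\ge2$ and $\delta\ell\ge2$. Choose a polynomial $\psi$ with
$$\int_0^1\psi(y)\,dy=1,\qquad \int_0^1y^j\psi(y)\,dy=0\quad(1\le j<\ell).$$
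Define
$$\psi_\varepsilon(r)=\varepsilon^{-1}\psi\Big(\frac{r-t}\varepsilon\Big)1_{[t,t+\varepsilon]}(r),\qquad R=(R',R'')=\Lambda_t-\int_t^T\Lambda_r\psi_\varepsilon(r)\,dr .$$

The function $R'$ vanishes on $(0,t)$. For $0<s-t\le2\varepsilon$, (2.1) gives
$$|R'(s)|\le C(s-t)^{\alpha-1}+C\varepsilon^{-1}(s-t)^\alpha\le C(s-t)^{\alpha-1}.$$
For $s-t>2\varepsilon$, expand $K(s,\cdot)$ at $t$ to order $\ell-1$. The moment conditions cancel the Taylor polynomial, so $|R'(s)|\le C\varepsilon^\ell(s-t)^{\alpha-1-\ell}$. In the same way, $\|R''\|\le C\varepsilon^\ell\tau^{\kappa-1/2-\ell}$.

Put $\varrho(y)=y^{\alpha-1}\min(1,y^{-\ell})$. The functions $\varrho^\beta$, $\varrho$ and $\varrho^2$ are integrable on $(0,\infty)$, and we have shown
$$|R'(s)x|\le C\varepsilon^H\varrho\Big(\frac{s-t}\varepsilon\Big),\qquad \|R'x\|\le C\varepsilon^\alpha,\qquad \|R''x\|\le C\tau^\kappa q^\ell. \tag{4.2}$$

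We claim that
$$\int_0^T\tau(s)^{\eta-1}\omega(|R'(s)x|)\,ds\le C\tau^{\eta-1}\varepsilon^{1+\beta H}. \tag{4.3}$$
Where $s-t\le\tau/2$, the weight is at most $2\tau^{\eta-1}$, and we integrate $\varrho^\beta+\varrho$. Where $s-t>\tau/2$, the choice of $\ell$ gives $\omega(|R'(s)x|)\le C\varepsilon^{\beta H}q^2$, and the weight has integral at most $\tau^\eta/\eta$. This proves (4.3).

**Step 2: change of measure.** Take a weak solution of the $A$-problem from $(t,\chi)$. Write $b_r,\sigma_r,a_r$ for its coefficients along the path. Put
$$N_s=\int_t^s\psi_\varepsilon(r)a_r^{-1}\sigma_r\,dW_r,\qquad \rho_x=\exp\big(x\cdot N_T-\tfrac12x\cdot\langle N\rangle_Tx\big).$$
Ellipticity gives $\langle N\rangle_T\le C\varepsilon^{-1}I$. Hence $\mathbb E\rho_x=1$, the variable $\sqrt\varepsilon N_T$ has uniformly Gaussian tails, and
$$\mathbb E|D_x^i\rho_x|^2\le C_i\varepsilon^{-i}\qquad(i\ge0). \tag{4.4}$$

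Under $\rho_x\mathbb P$, the process $\tilde Y=Y-x\int_t^\cdot\psi_\varepsilon(r)dr$ has drift $b_r\,dr$ and bracket $a_r\,dr$. It meets the integrability condition of Lemma 2, by Lemma 1 and (4.4). The process
$$\tilde w_s=\chi+\Lambda_tx+\int_t^s\Lambda_r\,d\tilde Y_r$$
ends at $\tilde w_T=w_T+Rx$, so $\tilde X=X+R'x$. Apply Lemma 2 under $\rho_x\mathbb P$, use (4.1) and (4.3), and let $S\uparrow T$. We obtain
$$\big|u(t,\chi+\Lambda_tx)-\mathbb E[\rho_x\Phi(w_T+Rx)]\big|\le C\Theta\,\tau^{\eta-1}\varepsilon^{1+\beta H}.$$

Let $\Psi=D_\varphi\Phi$ if $\gamma>1$, and $\Psi=0$ otherwise. By (2.6),
$$|\Phi(w_T+Rx)-\Phi(w_T)-\langle\Psi(w_T),R'x\rangle|\le\|R'x\|^\gamma+\|R''x\|^\delta .$$
Define
$$G(x)=\mathbb E\big[\rho_x\big(\Phi(w_T)+\langle\Psi(w_T),R'x\rangle\big)\big],\qquad \nu=\min(1,2\beta H,2\alpha\gamma-2).$$
Since $\tau\le T+1$, (4.2) now gives
$$|u(t,\chi+\Lambda_tx)-G(x)|\le C\big(\Theta\tau^{\eta+\beta H}q^{1+\beta H}+\tau^{\alpha\gamma}q^{\alpha\gamma}+\tau^\eta q^2\big)\le C(1+\Theta)\tau^\eta q^{1+\nu/2}. \tag{4.5}$$

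**Step 3: derivatives of $G$.** We first show that
$$\operatorname{Var}\Phi(w_T)\le C\tau^{2\eta}. \tag{4.6}$$
Since $\Phi$ is bounded, only small $\tau$ matters, and then $\tau=T-t$.

Let $(\bar X,\bar Z)$ come from an independent copy of the weak solution, and put $e=\mathbb E\|X-\bar X\|^2<\infty$. We have $\omega(r)\le1+2r$ and $\int_t^T\|K_r\|^2dr\le C\tau^{2\alpha}$. Hence Cauchy–Schwarz and the Itô isometry give
$$e\le C\tau^{2\alpha}(1+e),\qquad \mathbb E\|Z-\bar Z\|^2\le C\tau^{2\kappa}(1+e).$$
For small $\tau$ this yields $e\le C\tau^{2\alpha}$. Also,
$$|\Phi(X,Z)-\Phi(\bar X,\bar Z)|\le\|X-\bar X\|^{\gamma\wedge1}+\|Z-\bar Z\|^\delta .$$
Since $\alpha(\gamma\wedge1)>\frac12\ge\eta$, (4.6) follows.

Because $\mathbb E\rho_x=1$, subtracting $\mathbb E\Phi(w_T)$ from $\Phi(w_T)$ does not change the derivatives of $G$. So (4.2), (4.4) and (4.6) give
$$|D^iG(x)|\le C_i\varepsilon^{-i/2}(\tau^\eta+\varepsilon^\alpha)\le C_i'\tau^\eta\varepsilon^{-i/2}\qquad(i\ge1). \tag{4.7}$$
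These constants do not involve $\Theta$.

**Step 4: closing the estimate.** Put
$$f(y)=\tau^{-\eta}u\big(t,\chi+\sqrt{\tau/2}\,\Lambda_ty\big).$$
Estimates (4.5) and (4.7) hold at every base point in $\mathcal E$. They give the hypotheses of Lemma 5, with $r=\sqrt{2q}$ and $\Xi=C(1+\Theta)$.

Apply the lemma and take the supremum over $(t,\chi)$. This gives
$$\Theta\le C(1+\Theta)^{1-3/m}.$$
Since $\Theta$ is finite, $\Theta\le C$. The conclusions of Lemma 5 are now exactly (2.7). ∎

*Proof of Theorem 1.* First note that
$$\int_0^T\tau(s)^{\eta-1}|A_nh(s)|\,ds\le\frac2\eta\int_0^T\tau(s)^{\eta-1}|h(s)|\,ds. \tag{4.8}$$
Indeed, the weight is increasing, so its average over a cell with left endpoint $s_0$ is at most $\tau(s_0)^{\eta-1}/\eta$. On the preceding cell, $\tau(s)\le2\tau(s_0)$.

Suppose first that the data are smooth. Lemma 3 solves the $A_n$-problem, and $\Theta<\infty$ because $\|\Lambda_s\|^2\le C\tau(s)^{\eta-1}$. Since $a$ and $b$ are Lipschitz, (4.8) gives (4.1) with $L'$ independent of $n$. Proposition 6 and Lemma 4 then produce a classical solution of the $I$-problem with $\Theta<\infty$.

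For $A=I$, condition (4.1) holds with $L'=L$. A second application of Proposition 6 therefore gives (2.7) with a constant that does not depend on the Lipschitz constants of $a$ and $b$.

For general data, regularise and apply Lemma 4 with $A^n=I$. ∎

## 5. Proof of Theorem 2

The second variation of (1.1) contains a stochastic integral of a term of size $(r-t)^{2H-1}$. This term is square integrable only if $H>1/4$. We use instead a formula in which it appears under a Lebesgue integral. Malliavin duality plays a similar role in [BD].

Condition (2.1) persists when $\alpha$ is decreased, so we may assume $H\le\frac12$. Put
$$\vartheta=H\wedge\kappa,\qquad \theta=\beta\vartheta,\qquad \tau(s)=T-s,\qquad \tau=\tau(t).$$
By Lemma 4, it suffices to prove (2.7) for the $A_n$-problems with regularised data, uniformly in $n$. Let $u$ be given by Lemma 3 and write $A=A_n$. We omit the time argument of the coefficients.

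**Step 1: a formula for $\nabla^2u$.** Fix $(t,\chi)$ and a unit vector $x$. Let $w$ be the solution from $(t,\chi)$, and put $y=AX$. Solve, cell by cell,
$$\xi_s=\Lambda_tx+\int_t^s\Lambda_r\big(Db(y_r)\zeta_r\,dr+D\sigma(y_r)[\zeta_r]\,dW_r\big),$$
where $\zeta$ is $A$ applied to the first component of $\xi_T$. The process $\zeta$ is constant on each cell and has all moments.

Apply Lemma 2 to $w+\lambda\xi$. The two coefficient differences in (3.1) are
$$b(y+\lambda\zeta)-b(y)-\lambda Db(y)\zeta,\qquad a(y+\lambda\zeta)-\big(\sigma(y)+\lambda D\sigma(y)[\zeta]\big)\big(\sigma(y)+\lambda D\sigma(y)[\zeta]\big)^\top .$$
Both are bounded by $C\lambda^2|\zeta|^2$. By the bounds of Lemma 3 and dominated convergence, we may let $S\uparrow T$ and expand to second order at $\lambda=0$. Comparing coefficients gives
$$\nabla u(t,\chi)\cdot x=\mathbb E\,D\Phi(w_T)\xi_T, \tag{5.1}$$
$$\begin{aligned}\nabla^2u(t,\chi)[x,x]={}&\mathbb E\,D^2\Phi(w_T)[\xi_T,\xi_T]\\&+\mathbb E\int_t^T\Big[D^2b(y_r)[\zeta_r,\zeta_r]\cdot\nabla u+\big(D^2\sigma(y_r)[\zeta_r,\zeta_r]\,\sigma(y_r)^\top\big):\nabla^2u\Big](r,w_r)\,dr.\end{aligned} \tag{5.2}$$

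**Step 2: moment bounds.** Uniformly in $n$,
$$|AK_r(s)|\le C(s-r)^{\alpha-1}1_{\{s>r\}}.$$
Indeed, if $s-r\ge4T/n$, the cell being averaged lies at distance at least $(s-r)/2$ from $r$. Otherwise the average is at most $C(T/n)^{\alpha-1}$.

Write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $p\ge2$. Put $k(s)=s^{2H-1}$ and $k*f(s)=\int_t^sk(s-r)f(r)dr$. We use the singular Gronwall lemma: for integrable $f,g\ge0$, the inequality $f\le g+Ck*f$ implies $f\le g+C'k*g$.

Take a second initial state $\bar\chi$ with $\varepsilon=\|\chi-\bar\chi\|\in(0,1]$, and use the same $W$. Let $\Delta$ denote the difference between corresponding quantities, and put $f_p(s)=\|\Delta y_s\|_p^2$. The BDG and Minkowski inequalities give
$$\|\zeta_s\|_p^2\le Ck(s-t)+C(k*\|\zeta\|_p^2)(s),\qquad f_p\le C|A\Delta\varphi|^2+Ck*f_p .$$
Hence $\|\zeta_s\|_p^2\le Ck(s-t)$ and $\int_t^Tf_p\le C\varepsilon^2$. By Hölder's inequality, for $0\le e<\min(1,e_1,e_2)$,
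$$\int_t^s(s-r)^{e_1-1}(r-t)^{e_2-1}f_p(r)^e\,dr\le C\varepsilon^{2e}(s-t)^{e_1+e_2-1-e}. \tag{5.3}$$

The functions $\sigma$, $Db$ and $D\sigma$ are bounded and Lipschitz, hence $\vartheta$-Hölder. Therefore
$$\|\Delta\zeta\|_p^2\le Ck*\big(\|\Delta\zeta\|_p^2+k(\cdot-t)f_{2p}^\vartheta\big).$$
By (5.3) and Gronwall's lemma, $\|\Delta\zeta_s\|_p^2\le C\varepsilon^{2\vartheta}k(s-t)$.

Insert these bounds into the equations for $\xi$ and $w$. Using $\|\Lambda_r\|^2\le C\tau(r)^{2\kappa-1}$ and (5.3) with $e_1=2\kappa$, we obtain
$$\|\xi_T\|_p\le C\tau^{\kappa-\frac12},\quad \|\Delta\xi_T\|_p\le C\varepsilon^\vartheta\tau^{\kappa-\frac12},\quad \|\Delta w_T\|_p\le C\varepsilon^\vartheta,\quad \|\Delta w_s\|_p\le C\varepsilon\,\tau(s)^{-\frac12}. \tag{5.4}$$
For $\Delta w_T$ we used the Lipschitz bound on $b$ and the $\vartheta$-Hölder bound on $\sigma$. For $\Delta w_s$ we used both Lipschitz bounds and $\sup_{r\le s}\|\Lambda_r\|\le C\tau(s)^{-1/2}$.

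**Step 3: closing the estimate.** From (5.1) and (5.4),
$$\|\nabla u(t,\cdot)\|_{\mathcal C^\theta(\mathcal E)}\le C\tau^{\kappa-1/2}\le C\tau^{2\kappa-1}.$$
Let $g(t)=\|\nabla^2u(t,\cdot)\|_{\mathcal C^\theta(\mathcal E)}$. In (5.2), estimate the difference one factor at a time, using Step 2 and the $\theta$-Hölder continuity of $D^2b$, $D^2\sigma$ and $\sigma$. This gives
$$\begin{aligned}&|\nabla^2u(t,\chi)|+\varepsilon^{-\theta}|\nabla^2u(t,\chi)-\nabla^2u(t,\bar\chi)|\\&\quad\le C\tau^{2\kappa-1}+C\int_t^T\big(\tau(r)^{2\kappa-1}+g(r)\big)\,k(r-t)\,\big(\tau(r)^{-\theta/2}+\varepsilon^{-\theta}f_2(r)^{\theta/2}\big)dr .\end{aligned}$$

For $c\ge1$ set $\Theta_c=\sup_{s<T}e^{-c\tau(s)}\tau(s)^{1-2\kappa}g(s)$, which is finite by Lemma 3. We have $e^{c\tau(r)}\le e^{c\tau}c^{-H}(r-t)^{-H}$. Since $\theta/2<\min(H,2\kappa)$, inequality (5.3) with $e_2=H$ bounds the last integral by
$$C(1+\Theta_c)\,e^{c\tau}c^{-H}\tau^{2\kappa-1}.$$
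Pairs at distance greater than $1$ are controlled by the supremum norm. Hence $\Theta_c\le C+Cc^{-H}(1+\Theta_c)$, with $C$ independent of $c$ and $n$.

Taking $c$ large gives $g(t)\le C\tau^{2\kappa-1}$. Together with the gradient bound and $\|\Lambda_t\|\le C\tau^{-1/2}$, this is (2.7) with $\eta=\kappa$. ∎

## 6. Proof of Theorem 3

**The deterministic flow.** For $s\le t$, let $F_{s,t}\varphi$ be the solution $p$ of
$$p=\varphi+\int_s^tB(r,p)\,dr .$$
If $t-s$ is small, the map $p\mapsto\int_s^tB(r,p)dr$ is $\frac12$-Lipschitz and has a $(\gamma-1)$-Hölder derivative. By the contraction principle and the inverse function theorem, $F_{s,t}$ is then well defined. Its derivative is bounded by $2$ and is uniformly $(\gamma-1)$-Hölder.

By causality, $p$ solves the equation on $[s,t]$ if and only if $p-\int_v^tB(r,p)dr$ solves it on $[s,v]$. So $F_{s,t}=F_{v,t}\circ F_{s,v}$ is well defined for all $s\le t$. The functions $\Phi_t=\Phi\circ F_{t,T}$ are therefore bounded in $\mathcal C^\gamma$, and
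$$\Phi_t(\varphi)=\Phi_s\Big(\varphi-\int_s^tB(r,\varphi)\,dr\Big),\qquad s\le t. \tag{6.1}$$
In particular, $\Phi_t(\varphi)$ is jointly continuous.

**Existence.** Put
$$v_s(t,\varphi)=\mathbb E\,\Phi_s\Big(\varphi+\int_t^TK_r\,dW_r\Big),$$
so that $u(t,\varphi)=v_t(t,\varphi)$. This function is continuous in $(s,t,\varphi)$ and uniformly $\mathcal C^\gamma$ in $\varphi$.

By Theorem 1, each $v_s$ solves (2.4) with $b=0$ and $a=I$, and the maps $x\mapsto v_s(t,\varphi+K_tx)$ are uniformly bounded in $\mathcal C^{2+\theta}$. Hence, for fixed $h$, both $\langle Dv_s(t,\varphi),h\rangle$ and $\nabla^2v_s(t,\varphi)$ are uniform limits of difference quotients. They are thus bounded and continuous in $(s,t,\varphi)$. This gives the stated regularity of $u$.

The integral $\int_t^TK_r\,dW_r$ vanishes on $(0,t)$. So (6.1) and causality give $u(t,\varphi)=v_s\big(t,\varphi-\int_s^tB(r,\varphi)dr\big)$. Therefore
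$$u(s,\varphi)-u(t,\varphi)=\int_s^t\Big(\tfrac12\operatorname{tr}\nabla^2v_s(r,\varphi)+\Big\langle Dv_s\Big(t,\varphi-\int_s^rB(r',\varphi)dr'\Big),B(r,\varphi)\Big\rangle\Big)dr .$$
Sum this over a partition and let the mesh tend to $0$. Dominated convergence gives (2.8).

**Uniqueness.** Let $\tilde u$ have the stated properties. As above, $\langle D\tilde u,h\rangle$ is jointly continuous for each $h$. Fix $s$ and, for $t\ge s$, put
$$p_t=F_{s,t}\varphi=\varphi+\int_s^tB(r,p_T)\,dr,\qquad \tilde v(t,\varphi)=\tilde u(t,p_t).$$
Causality gives $F_{s,t}(\varphi+K_tx)=p_t+K_tx$. Hence $\nabla^j\tilde v(t,\varphi)=\nabla^j\tilde u(t,p_t)$ for $j=1,2$.

For $s\le t\le t'<T$, equation (2.8) and the chain rule give
$$\tilde v(t',\varphi)-\tilde v(t,\varphi)=\int_t^{t'}\Big(\big\langle D\tilde u(t,p_r)-D\tilde u(r,p_{t'}),B(r,p_T)\big\rangle-\tfrac12\operatorname{tr}\nabla^2\tilde u(r,p_{t'})\Big)dr .$$
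On summing over partitions with mesh tending to $0$, the first term disappears. So $\tilde v$ is a classical solution on $[s,T]$ with $b=0$, $a=I$ and terminal value $\Phi_s$. By (3.2), $\tilde u(s,\varphi)=\tilde v(s,\varphi)=v_s(s,\varphi)=u(s,\varphi)$. ∎

## 7. Proof of Theorem 4

Put $\gamma=1/\alpha<2$. For $j\ge1$ let
$$\varepsilon_j=2^{-j}(T-t),\qquad \lambda_j=\varepsilon_j^{-\alpha},\qquad e_j=\varepsilon_j^{-1/2}1_{(t+\varepsilon_j,\,t+2\varepsilon_j)} .$$
The $e_j$ are orthonormal in $\mathcal H$. Define
$$\Phi(\varphi)=\sum_{j\ge1}j^{-1}\lambda_j^{-\gamma}\cos\big(\lambda_j\langle\varphi,e_j\rangle\big).$$

For $0<\mu<1$ we have $\sum_j\lambda_j^{-\mu}\min(2,\lambda_j\|h\|)\le C\|h\|^\mu$. If $\gamma<1$, apply this to $\Phi$ with $\mu=\gamma$. If $\gamma>1$, apply it to $D\Phi$ with $\mu=\gamma-1$. If $\gamma=1$, use instead $\sum_jj^{-1}|\langle h,e_j\rangle|\le C\|h\|$. In each case $\Phi\in\mathcal C^\gamma$.

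By scaling, $\lambda_j\langle K_t,e_j\rangle=c_1\varepsilon_j^{-1/2}$ with $c_1>0$. Also, $\lambda_j\langle\int_t^TK_rdW_r,e_j\rangle$ is a centred Gaussian variable whose variance does not depend on $j$. Hence, for some $c_2>0$,
$$u(t,K_tx)=c_2\sum_{j\ge1}j^{-1}\varepsilon_j\cos\big(c_1\varepsilon_j^{-1/2}x\big).$$
This function is even, and Fatou's lemma gives
$$\liminf_{x\to0}\frac{u(t,0)-u(t,K_tx)}{x^2}\ge\frac{c_1^2c_2}2\sum_{j\ge1}\frac1j=\infty .$$
So it is not twice differentiable at $0$. By (3.2), there is no classical solution. ∎

**Remark on the mild equation.** The terminal data $\Phi_j=\sin(\lambda_j\langle\cdot,e_j\rangle)$ have supremum norm $1$, but they give $\nabla u(t,0)=c_1c_2\varepsilon_j^{-1/2}\to\infty$. So the supremum-norm gradient estimate discussed in [BF, Section 5] is false in the direction $K_t$.

The mild equation nevertheless has a solution for Hölder drifts. Under the hypotheses of Theorem 1 with $\sigma=I$ and $V=\{0\}$, Lemma 2 with $\tilde Y=W$ gives
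$$u(t,\varphi)=\mathbb E\Phi(\tilde w_T)+\mathbb E\int_t^Tb(r,\tilde w_T(r))\cdot\nabla u(r,\tilde w_r)\,dr,\qquad \tilde w_s=\varphi+\int_t^sK_r\,dW_r .$$

## References

- **[Bi]** J.-M. Bismut, Martingales, the Malliavin calculus and hypoellipticity under general Hörmander's conditions, *Z. Wahrsch. Verw. Gebiete* 56 (1981).
- **[BF]** A. Bondi, F. Flandoli, On the Kolmogorov equation associated with Volterra equations and fractional Brownian motion, arXiv:2309.13597.
- **[BJP]** O. Bonesini, A. Jacquier, A. Pannier, Rough volatility, path-dependent PDEs and weak rates of convergence, preprint (2023).
- **[BD]** C.-E. Bréhier, A. Debussche, Kolmogorov equations and weak order analysis for SPDEs with nonlinear diffusion coefficient, *J. Math. Pures Appl.* 119 (2018).
- **[CF]** R. Cont, D.-A. Fournié, Functional Itô calculus and stochastic integral representation of martingales, *Ann. Probab.* 41 (2013).
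- **[Du]** B. Dupire, Functional Itô calculus, *Quant. Finance* 19 (2019).
- **[Fr]** A. Friedman, *Stochastic Differential Equations and Applications*, Vol. 1, Academic Press, 1975.
- **[GP]** I. Gasteratos, A. Pannier, Kolmogorov equations for stochastic Volterra processes with singular kernels, arXiv:2509.21608.
- **[HM]** M. Hairer, J. Mattingly, Ergodicity of the 2D Navier–Stokes equations with degenerate stochastic forcing, *Ann. of Math.* 164 (2006).
- **[Ha]** Y. Hamaguchi, Weak well-posedness of stochastic Volterra equations with completely monotone kernels and nondegenerate noise, *Ann. Appl. Probab.* 35 (2025), 1442–1488.
- **[Han]** Y. Han, Weak uniqueness for the stochastic heat equation with nondegenerate diffusion: the full Hölder regime, arXiv:2611.07310.
- **[Hu]** F. Huber, When does pathwise uniqueness fail for stochastic Volterra equations? A kernel criterion and the Mytnik–Salisbury threshold, arXiv:2612.11270.
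- **[KS]** A. Kulik, M. Scheutzow, Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach, *Ann. Probab.* 48 (2020).
- **[Ku]** H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.
- **[MS]** L. Mytnik, T. Salisbury, Uniqueness for Volterra-type stochastic integral equations, arXiv:1502.05513.
- **[Pa]** A. Pannier, Functional integration by parts formulae for stochastic Volterra processes, arXiv:2605.30068.
- **[VZ]** F. Viens, J. Zhang, A martingale approach for fractional Brownian motions and related path dependent PDEs, *Ann. Appl. Probab.* 29 (2019).
- **[WYZ]** H. Wang, J. Yong, J. Zhang, Path dependent Feynman–Kac formula for forward backward stochastic Volterra integral equations, *Ann. Inst. Henri Poincaré Probab. Stat.* 58 (2022).
- **[XZ]** J. Xiong, J. Zheng, Pathwise nonuniqueness for fractional Volterra equations in the subcritical regime, arXiv:2612.05782.
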